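\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RN}{R^{\nabla}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Nonnegatively curved connection metrics over four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C20}
\keywords{nonnegative curvature, connection metric, holonomy, Milnor sphere}

\begin{abstract}
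Which bundles over $S^4$ carry a connection metric of nonnegative sectional curvature? We settle this for principal bundles with any compact structure group, and for $\R^3$- and $S^2$-bundles: only the homogeneous ones do. The same holds over $CP^2$ and $S^2\times S^2$. Nothing is assumed about the metric on the base. We also exclude all of Milnor's exotic sphere bundles but one, and we exclude that one among real-analytic metrics.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Grove and Ziller~\cite{GZ}, all vector bundles, sphere bundles and principal $\SO(k)$-bundles over $S^4$ admit nonnegative sectional curvature. This answers, over $S^4$, Cheeger and Gromoll's question about the converse of the soul theorem~\cite{CG}. Their construction does not make the fibers totally geodesic, and the corresponding question for connection metrics, which Strake and Walschap studied in~\cite{SW}, has remained open.

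Let $\pi:M\ra B$ be a principal bundle with compact structure group, a Euclidean vector bundle, or the unit sphere bundle of one, with $B$ closed and connected. By a \emph{connection metric} on $M$ we mean a metric for which $\pi$ is a Riemannian submersion with totally geodesic fibers, and whose horizontal distribution comes from a principal (respectively, metric) connection. The metric on $B$ is arbitrary, and the fibers need not be round. The basic necessary condition is:

\begin{prop}\label{P:SW}\cite{SW,T2}
If a connection metric on a vector bundle has nonnegative curvature, then for all $X,Y\in T_pB$ and all $W,V$ in the fiber over $p$,
$$\lb(\nabla_X\RN)(X,Y)W,V\rb^2\leq|\RN(W,V)X|^2\cdot R(X,Y,Y,X).$$
\end{prop}

Strict inequality forces the connection to be fat, and topological obstructions to fatness are known~\cite{DR,FZ}. In particular, Derdzi\'nski and Rigas proved that the Hopf bundle is the only fat $S^3$-bundle over $S^4$. Much less is known when equality is allowed. Tapp showed that over $S^2$ the holonomy group is abelian in ranks three and four~\cite{T1,T3}. Speran\c{c}a showed that the $A$-tensor at a single point determines the tangent space of the holonomy orbit~\cite{S}. Dur\'an and Speran\c{c}a obtained obstructions for pullback connections~\cite{DS}. These results do not restrict the isomorphism class of a bundle over a sphere, and we know of no earlier result which does.

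We first treat rank three. Let $\Lambda^{\pm}B$ denote the bundles of self-dual and anti-self-dual $2$-forms.

\begin{theorem}\label{T:three}
Let $E$ be an $\R^3$-bundle over a closed simply connected $4$-manifold $B$. If $E$ or its sphere bundle has a nonnegatively curved connection metric, then either the holonomy group is trivial or $S^1$, or $E$ is isomorphic to $\Lambda^+B$ or $\Lambda^-B$.
\end{theorem}

For fat connections the last conclusion is elementary and well known; see~\cite{FP}. Over the following bases, the theorem leads to a full classification.

\begin{example}\label{E}
Let $B=\Gamma/\Gamma_0$ be $S^4$, $CP^2$ or $S^2\times S^2$, where $\Gamma$ is $\Spin(5)$, $\SU(3)$ or $\SU(2)\times\SU(2)$. A bundle is \emph{homogeneous} if it is associated to $\Gamma\ra B$ by a homomorphism from $\Gamma_0$ to its structure group. Its total space is then a Riemannian quotient
$$((\Gamma,\text{bi-invariant})\times N)/\Gamma_0,$$
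where $N$ is a compact group with a bi-invariant metric, a Euclidean space, or a round sphere. This is a nonnegatively curved connection metric.
\end{example}

\begin{theorem}\label{T:principal}
Over $S^4$, $CP^2$ or $S^2\times S^2$, a principal bundle with compact structure group admits a nonnegatively curved connection metric if and only if it is isomorphic to a homogeneous bundle. The same is true of $\R^3$-bundles and $S^2$-bundles.
\end{theorem}

So for each compact group $G$, only finitely many principal $G$-bundles over $S^4$ admit such a metric. For $G=S^3$ these are the trivial bundle and the two Hopf bundles. The $\R^3$-bundles which occur are those with $p_1\in\{0,\pm4\}$ over $S^4$, and those with $p_1=-3$ or $p_1$ a square over $CP^2$.

In rank four our answer is complete only for \emph{analytic} connection metrics, meaning that the connection and the metric on the base are real-analytic. Let $E_{k,l}$ be the oriented $\R^4$-bundle over $S^4$ for which $\Lambda^+E_{k,l}$ and $\Lambda^-E_{k,l}$ have Pontryagin numbers $4k$ and $4l$. The nine bundles with $|k|,|l|\leq1$ are homogeneous.

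\begin{theorem}\label{T:four}
If $E_{k,l}$ or its sphere bundle has a nonnegatively curved connection metric, then $|k|=1$, or $|l|=1$, or $k=l=0$. It has an analytic one if and only if $|k|,|l|\leq1$.
\end{theorem}

The sphere bundle of $E_{k,l}$ is a homotopy sphere when $|k-l|=1$~\cite{M}. Up to orientations, $(1,0)$ is the Hopf bundle and $(2,1)$ is the bundle of Gromoll and Meyer~\cite{GM}. Compact connected groups act linearly on $S^3$, up to conjugacy, so every Riemannian submersion onto $S^4$ with totally geodesic fibers $S^3$ is given by a connection metric. Hence:

\begin{cor}\label{C:Milnor}
If a nonnegatively curved homotopy $7$-sphere admits a Riemannian submersion onto $S^4$ with totally geodesic fibers $S^3$, then the bundle is the Hopf bundle or the Gromoll--Meyer bundle. In the analytic case it is the Hopf bundle.
\end{cor}

We do not know whether analyticity can be dropped from these two statements.

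The method comes from~\cite{T1}, which contains two arguments. In the first, a zero of the right side of Proposition~\ref{P:SW} propagates along a geodesic. In the second, the soul inequality makes a bounded function convex, hence constant. We apply the first argument to the variations of a geodesic, and this supplies a convex function for the second.

\section{Flat vertizontal planes}
In this section, we study geodesics along which the right side of Proposition~\ref{P:SW} vanishes. The dimension of $B$ is arbitrary.

Let $\g$ denote the adjoint bundle, with an invariant inner product, and let $\Omega$ be the curvature, a $\g$-valued $2$-form. For a vector bundle $E$ or its sphere bundle, $\g=\Lambda^2E$. For $\xi\in\g_p$ define $F_\xi$ by $\lb F_\xi X,Y\rb=\lb\Omega(X,Y),\xi\rb$. We regard $F_\xi$ both as a skew-symmetric endomorphism and as a $2$-form. For a unit vector $X\in T_pB$, define $\Phi_X,\Phi'_X:\g_p\ra X^\perp$ and $K_X:X^\perp\ra X^\perp$ by
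$$\Phi_X\xi=F_\xi X,\qquad\Phi'_X\xi=(\nabla_XF)_\xi X,\qquad K_XY=R(Y,X)X.$$
Geodesics have unit speed and are defined on all of $\R$. Along a geodesic with velocity $X$ we omit the subscript, and $\Phi'$ is the covariant derivative of $\Phi$. We recall the proof of Proposition~\ref{P:SW} in the generality we need; compare~\cite{CDR}.

\begin{lem}\label{L:basic}
For a nonnegatively curved connection metric,
\begin{gather}
\lb\Phi'_X\xi,Y\rb^2\leq|\Phi_X\xi|^2\cdot\lb K_XY,Y\rb,\label{ineq}\\
K_X=0\quad\text{implies}\quad\Phi_X=0.\label{oneill}
\end{gather}
Here $\xi$ is arbitrary for a principal bundle, and is any decomposable element of $\Lambda^2E$ for a vector bundle or sphere bundle.
\end{lem}
\begin{proof}
Let $V$ be a vertical vector, and define $\xi$ by $\lb\xi,\eta\rb=\lb V,\eta^*\rb$, where $\eta^*$ is the action field of $\eta\in\g_p$ on the fiber. The elements $\xi$ which arise are those in the statement. Up to sign, $\lb A_XY,V\rb=\frac12\lb\Phi_X\xi,Y\rb$. Holonomy maps between fibers are isometries, so differentiating along a horizontal geodesic gives $\lb(\nabla_XA)_XY,V\rb=\pm\frac12\lb\Phi'_X\xi,Y\rb$. By O'Neill's formulas~\cite[9.28]{B}, the unnormalized curvature of $X\wedge(Y+sV)$ is
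$$\lb K_XY,Y\rb-3|A_XY|^2\pm s\lb\Phi'_X\xi,Y\rb+\tfrac14s^2|\Phi_X\xi|^2.$$
The discriminant gives~\eqref{ineq}, and $s=0$ gives~\eqref{oneill}.
\end{proof}

Call a connection \emph{admissible} if~\eqref{oneill} holds and~\eqref{ineq} holds for all $\xi\in\g$. Admissibility passes to reductions of the structure group and to ideals of its Lie algebra. Lemma~\ref{L:basic} gives admissibility for principal bundles, and also in rank three, where every bivector is decomposable.

\begin{lem}\label{L:prop}
If $\xi$ is parallel along a geodesic and satisfies~\eqref{ineq} there, then $\Phi\xi$ vanishes everywhere or nowhere. So for an admissible connection, $\ker\Phi$ is parallel along every geodesic.
\end{lem}
\begin{proof}
As in~\cite{T1}, we have $|(\Phi\xi)'|\leq C|\Phi\xi|$ for a constant $C$.
\end{proof}

Now suppose that the connection is admissible, and that $\xi$ is parallel along a geodesic with $\Phi\xi=0$. Define endomorphisms of $X^\perp$ by
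$$JZ=F_\xi Z,\qquad QZ=(\nabla_ZF)_\xi X,\qquad\Theta Z=\Phi[\Omega(X,Z),\xi].$$
Since $\lb\Theta Z,W\rb=\lb[\Omega(X,W),\Omega(X,Z)],\xi\rb$, we have $\Theta=0$ whenever $\Phi$ has rank at most one. The Bianchi identity gives
\begin{equation}\label{bianchi}
Q-Q^T=J'.
\end{equation}

\begin{lem}\label{L:lin}
The dimension of $\mathcal{R}=\im J+\im Q+\im\Phi$ is constant along the geodesic. At each time there is an endomorphism $L$ of $X^\perp$ with $LL^T\leq K$ and
\begin{gather}
J'+Q=LJ,\qquad Q'-JK+\Theta=LQ,\label{eqs}\\
3J'=LJ+JL^T,\qquad3Q=2LJ-JL^T.\label{solved}
\end{gather}
\end{lem}
\begin{proof}
Vary the geodesic through geodesics $\gamma_s$ with a normal variation field $Z$, and vary $\xi$ through parallel sections $\xi_s$ along $\gamma_s$. Put $\eta=\nabla_s\xi_s|_{s=0}$. Then
$$Z''=-KZ,\qquad\eta'=[\Omega(X,Z),\xi],$$
and the values of $Z,Z',\eta$ at any one time can be prescribed freely. The field $F_{\xi_s}\gamma_s'$ vanishes for $s=0$, and its $s$-derivative there is
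$$f=JZ'+QZ+\Phi\eta.$$
Apply~\eqref{ineq} along $\gamma_s$, divide by $s^2$ and let $s\ra0$. This gives
\begin{equation}\label{fineq}
\lb f',Y\rb^2\leq|f|^2\cdot\lb KY,Y\rb.
\end{equation}
Thus $f$ vanishes everywhere or nowhere. The linear map $(Z,\eta)\mapsto f(t)$ therefore has kernel independent of $t$, and its image is $\mathcal{R}(t)$. This proves the first claim.

At a fixed time, \eqref{fineq} shows that $f'=Lf$ for a linear map $L$ on $\mathcal{R}$. Extend $L$ by zero on $\mathcal{R}^\perp$. Then~\eqref{fineq} says that $LL^T\leq K$. Since
$$f'=(J'+Q)Z'+(Q'-JK+\Theta)Z+\Phi'\eta,$$
we obtain~\eqref{eqs}. Finally, subtract from the first equation of~\eqref{eqs} its transpose, and use~\eqref{bianchi}, to get~\eqref{solved}.
\end{proof}

We will not need any regularity of $L$ in $t$. As a first consequence we recover a form of Speran\c{c}a's theorem~\cite{S}, whose proof likewise varies the direction of the geodesic.

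\begin{lem}\label{L:AS}
For an admissible connection, $\xi\mapsto F_\xi$ is injective on the holonomy algebra at every point.
\end{lem}
\begin{proof}
Suppose that $F_\xi=0$ at $p$. Along any geodesic from $p$, the parallel transport of $\xi$ satisfies $\Phi\xi=0$. By~\eqref{solved}, $|J'|\leq C|J|$, so $F_\xi=0$ along the geodesic. Repeating this, $F_\xi=0$ along all broken geodesics, and by approximation along all paths. By the Ambrose--Singer theorem, $\xi$ is orthogonal to the holonomy algebra.
\end{proof}

\section{Directions of rank at most one}\label{S:rank}
In this section and the next, $B$ is a closed oriented $4$-manifold, $\g$ has rank three, and the connection is admissible with holonomy group $\SO(3)$. Thus $F_\xi\neq0$ whenever $\xi\neq0$. The following lemma is the main step of the paper.

\begin{lem}\label{L:rank}
If $\Phi_X$ has rank at most one, then $\Phi_X=0$, and $(\nabla_Z\Omega)(X,\cdot)=0$ for all $Z$.
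\end{lem}
\begin{proof}
Along the geodesic in the direction $X$, choose a parallel plane $\Xi\subset\ker\Phi$. Fix a nonzero parallel $\xi\in\Xi$. Then $\Theta=0$, and $J$ is a nowhere zero skew-symmetric endomorphism of the oriented $3$-dimensional space $X^\perp$. So $J=\lambda j$, where $\lambda>0$ is smooth and $jZ=e\times Z$ for a unit vector $e$. Let $H=e^\perp\subset X^\perp$. With respect to $X^\perp=\R e\oplus H$, write
$$L=\begin{pmatrix}*&b^T\\c&D\end{pmatrix},\qquad D=D_0+\alpha j,\quad D_0\text{ symmetric}.$$
By~\eqref{solved},
$$J'=\frac{\lambda}{3}\begin{pmatrix}0&b^Tj\\jb&(\tr D)j\end{pmatrix},\qquad
Q=\frac{\lambda}{3}\begin{pmatrix}0&2b^Tj\\-jb&2Dj-jD^T\end{pmatrix}.$$
We use the inner product $\lb S,T\rb=\tr S^TT$. Since $|J|^2=2\lambda^2$, we have $3\lambda'=\lambda\tr D$, and so $|J'|^2=2(\lambda')^2+\frac29\lambda^2|b|^2$. By~\eqref{bianchi}, $\lb J,Q\rb=\lambda\lambda'$ and $\lb J',Q\rb=\frac12|J'|^2$. Using also $DjD^T=(\det D)j$, we find
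\begin{align*}
\lb J,Q'\rb&=(\lambda\lambda')'-\tfrac12|J'|^2=\lambda\lambda''-\tfrac19\lambda^2|b|^2,\\
\lb J,JK\rb&=\lambda^2\tr_HK,\\
\lb J,LQ\rb&=\tfrac23\lambda^2\left(\lb b,c\rb+\tr D^2-\det D\right),
\end{align*}
where $\tr_H$ is the trace of the $H$-block. Take the inner product of the second equation of~\eqref{eqs} with $J$. The result can be written as
\begin{equation}\label{convex}
\frac{\lambda''}{\lambda}=\left(\tr_HK-|c|^2-|D|^2\right)+\left|c+\tfrac13b\right|^2+\left(\tfrac53|D_0|^2-\tfrac23\det D_0\right).
\end{equation}
The first term equals $\tr_H(K-LL^T)\geq0$, and the third is at least $\frac43|D_0|^2$. So $\lambda$ is convex on $\R$. It is bounded because $B$ is compact, hence it is constant, and all three terms vanish. Therefore $D=\alpha j$, $c=-b/3$, and $\lb KY,Y\rb=|L^TY|^2$ for $Y\in H$. Together with $LL^T\leq K$, this gives
\begin{equation}\label{rigid}
\lb KY,Y\rb=\tfrac19\lb b,Y\rb^2+\alpha^2|Y|^2\quad\text{for }Y\in H,\qquad\lb Ke,e\rb\geq|b|^2.
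\end{equation}

Next we fix the time and let $\xi$ vary in $\Xi$. Write $J_\xi=w_\xi\times(\cdot)$. Then $\xi\mapsto w_\xi$ is an isomorphism from $\Xi$ onto a plane $\Pi\subset X^\perp$, with unit normal $n$. The operator $J'_\xi+Q_\xi=L_\xi J_\xi$ is linear in $\xi$ and annihilates $w_\xi$. Hence
$$(\xi,\zeta)\mapsto L_\xi J_\xi w_\zeta=L_\xi(w_\xi\times w_\zeta)$$
is an alternating bilinear map on $\Xi$. It follows that $u=L_\xi n$ is the same vector for all nonzero $\xi\in\Xi$. Now $u=\lb b,n\rb e+\alpha\,jn$ lies in $\Pi$, and~\eqref{rigid} gives
$$\lb Kn,n\rb=|u|^2-\tfrac89\lb u,e\rb^2.$$
As $\xi$ varies, $e$ runs over all unit vectors of $\Pi$, so $u=0$. Thus $\lb Kn,n\rb=0$, and for every $\xi$ we have $\alpha=0$ and $b\perp n$. By~\eqref{rigid} again,
$$9\lb Ke_2,e_2\rb\leq\lb Ke_1,e_1\rb$$
for every orthonormal basis $\{e_1,e_2\}$ of $\Pi$. Interchanging $e_1$ and $e_2$ shows that both sides vanish. Since $K\geq0$, we conclude that $K=0$.

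By~\eqref{oneill}, $\Phi=0$. So Lemma~\ref{L:lin} applies to every $\xi\in\g_p$, with $L=0$, and~\eqref{solved} gives $Q=0$. This is the last claim for $Z\perp X$. For $Z=X$ it follows from~\eqref{ineq}.
\end{proof}

\section{Connection metrics with holonomy group $\SO(3)$}\label{S:three}
In this section, we prove Theorem~\ref{T:three}. Let $F^\pm:\g\ra\Lambda^\pm B$ be the two components of $\xi\mapsto F_\xi$. As in the theory of definite connections~\cite{FP}, consider the quadratic form
$$q(\xi)=*(F_\xi\wedge F_\xi)=|F^+_\xi|^2-|F^-_\xi|^2.$$
For $\xi\neq0$, the form $F_\xi$ has a kernel exactly when $q(\xi)=0$. This kernel is a plane $N_\xi$, and $q(\xi,\eta)=0$ if and only if the $2$-form $F_\eta$ vanishes on $N_\xi$.

Let $B_\pm$ be the set of points at which $\pm q$ has at least two positive eigenvalues. These sets are open and disjoint. Let $B_0$ be the complement of their union.

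\begin{lem}\label{L:B0}
At a point $p\in B_0$, we have $q=0$, some $\Phi_{X_0}$ vanishes, and every $\Phi_X$ is singular. If $B_0$ is nonempty, then $q$ is semidefinite at every point of $B$.
\end{lem}
\begin{proof}
At $p$, the form $q$ vanishes on a plane. The corresponding $2$-forms are spanned by $\theta\wedge\theta_1$ and $\theta\wedge\theta_2$ for some covectors $\theta,\theta_1,\theta_2$, so they annihilate a common unit vector $X_0$. By Lemma~\ref{L:rank}, $\Omega(X_0,\cdot)=0$ and $(\nabla\Omega)(X_0,\cdot)=0$. Thus $\xi\mapsto F_\xi$ is an isomorphism onto $\Lambda^2(X_0^\perp)$, and $q=0$ at $p$. In particular, every unit vector $X\in T_pB$ lies in some $N_\xi$, so $\Phi_X$ is singular.

Let $\{X,e\}$ be an orthonormal basis of this $N_\xi$. Since $X_0\in N_\xi$, both $\Omega(X,e)$ and $(\nabla\Omega)(X,e)$ vanish. So the space $\mathcal{R}$ of Lemma~\ref{L:lin} is orthogonal to $e$, and has dimension two. It then has dimension two along the whole geodesic in the direction $X$, which forces $\im\Phi\subset\im J$ there. This says that every $F_\eta$ vanishes on $N_{\xi(t)}$; that is, $q(\xi(t),\cdot)=0$. Every point of $B$ lies on a geodesic from $p$, so $q$ is degenerate everywhere. At a point of $B_\pm$, a degenerate $q$ is semidefinite.
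\end{proof}

Orient $\g$, and orient each $X^\perp$ using $X$ and the orientation of $B$. The maps $\Lambda^\pm_pB\ra X^\perp$, $\omega\mapsto\omega X$, are isomorphisms which scale lengths by the same constant. Orient $\Lambda^\pm B$ so that they preserve orientation. Put
$$d^\pm=\det F^\pm,\qquad\delta(X)=\det\Phi_X.$$
The function $\delta$ is Urbantke's quadratic form~\cite{U}, up to a constant factor.

\begin{lem}\label{L:sign}
\begin{enumerate}
\item The sign of $\delta$ is constant along every geodesic.
\item If $\pm q\geq0$ at $p$, then $d^\pm(p)\neq0$, and $d^\pm(p)\,\delta(X)\geq0$ for all unit $X\in T_pB$.
\item On $B_0$ we have $d^+d^-<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{L:prop}. For (2), suppose $q\geq0$, so that $|F^-_\xi|\leq|F^+_\xi|$. Then $F^+$ is injective, and so is $\xi\mapsto(F^+_\xi+sF^-_\xi)X$ for $0\leq s<1$. Let $s\ra1$. The case $q\leq0$ is the same. For (3), use (2) and the equation $F^+_\xi X_0=-F^-_\xi X_0$ between maps of $3$-dimensional spaces.
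\end{proof}

\begin{lem}\label{L:semi}
If $q$ is semidefinite at every point, then $q\geq0$ on all of $B$ or $q\leq0$ on all of $B$.
\end{lem}
\begin{proof}
Define $d=d^\pm$ on $B_\pm$. This is a continuous nowhere zero function on $B_+\cup B_-$. Let $x,y$ be points of this set. The null vectors of $q$ at $x$ lie on a line, so $\delta\neq0$ at $x$ outside a single plane. Hence geodesics leaving $x$ with $\delta\neq0$ pass arbitrarily close to $y$. By parts (1) and (2) of Lemma~\ref{L:sign}, $d(x)$ and $d(y)$ have the same sign.

Orient $\g$ so that $d>0$. By part (3), the closed sets $\{q\geq0,\ d^+\geq0\}$ and $\{q\leq0,\ d^-\geq0\}$ are disjoint and cover $B$. So one of them is all of $B$.
\end{proof}

\begin{prop}\label{P:iso}
The bundle $\g$ is isomorphic to $\Lambda^+B$ or $\Lambda^-B$.
\end{prop}
\begin{proof}
If $q$ is semidefinite everywhere, then $F^+$ or $F^-$ is an isomorphism, by Lemmas~\ref{L:semi} and~\ref{L:sign}. Otherwise $B_0$ is empty by Lemma~\ref{L:B0}, and we may orient $B$ so that $B=B_+$. The eigenvalues $q_1\geq q_2\geq q_3$ of $q$ then satisfy $q_2>0$.

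If $q$ is definite at some point, orient $\g$ so that $\delta>0$ in all directions at that point. Following geodesics from it, we find a direction with $\delta>0$ at every point of $B$. By Lemma~\ref{L:sign}, $d^+>0$ wherever $q$ is definite. So in all cases the open sets
$$U_1=\{q_2>q_3\},\qquad U_2=\{d^+>0\}$$
cover $B$. Over $U_1$, let $E'\subset\g$ be the plane bundle belonging to $q_1$ and $q_2$. Since $q>0$ on $E'$, the map $F^+$ is injective there. Define $\psi:\g\ra\Lambda^+B$ over $U_1$ by
$$\psi=F^+\text{ on }E',\qquad\psi(\xi\times\eta)=F^+_\xi\times F^+_\eta\quad\text{for }\xi,\eta\in E'.$$
Then $\det\psi>0$. Over $U_1\cap U_2$, the maps $\psi$ and $F^+$ agree on a plane and have positive determinant, so their convex combinations have positive determinant. A partition of unity now joins them to an isomorphism over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
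Since $B$ is simply connected, $B$ and $E$ are orientable, $E\cong\Lambda^2E=\g$, and the holonomy group is a connected Lie subgroup of $\SO(3)$. If it is neither trivial nor $S^1$, then it is $\SO(3)$. The connection is admissible, so Proposition~\ref{P:iso} applies.
\end{proof}

\section{Principal bundles}
In this section, we deduce Theorem~\ref{T:principal}. We use the notation of Example~\ref{E}.

\begin{proof}[Proof of Theorem~\ref{T:principal}]
Example~\ref{E} gives existence. For the converse, notice that $\Lambda^\pm B$ are homogeneous. So are all torus bundles over $B$, because $\Gamma$ is $2$-connected and hence $H^2(B;\mathbb{Z})=\mathrm{Hom}(\Gamma_0,S^1)$. The claim for $\R^3$- and $S^2$-bundles therefore follows from Theorem~\ref{T:three}.

Let $P$ be a principal $G$-bundle with an admissible connection. After reducing $P$, we may assume that $G$ is the closure of the holonomy group. Then $G$ is compact and connected, and the holonomy algebra contains every simple ideal of its Lie algebra. By Lemma~\ref{L:AS}, such an ideal has dimension at most $\dim\Lambda^2\R^4=6$, so it is $\mathfrak{so}(3)$. Thus $G$ is a finite cover of $G'=\SO(3)^m\times T$, with $T$ a torus, and $P$ is a finite cover of the associated $G'$-bundle $P'$.

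Each of the $m$ associated $\R^3$-bundles has an admissible connection with holonomy group $\SO(3)$, so it is isomorphic to $\Lambda^\pm B$ by Proposition~\ref{P:iso}. Hence $P'$ is homogeneous, which means that the action of $\Gamma$ on $B$ lifts to an action on $P'$ commuting with $G'$. Since $\Gamma$ is simply connected, the action lifts further to $P$. By uniqueness of lifts it commutes with $G$. So $P$ is homogeneous.
\end{proof}

\section{$\R^4$-bundles over $S^4$}
In this section, we prove Theorem~\ref{T:four}. The difficulty is that~\eqref{ineq} is known only for decomposable $\xi$. Write $\g=\g_1\oplus\g_2$, where $\g_1=\Lambda^+E_{k,l}$ and $\g_2=\Lambda^-E_{k,l}$, and correspondingly $\Omega=\Omega_1+\Omega_2$. The decomposable elements are the null vectors of
$$\sigma(\xi)=|\xi_1|^2-|\xi_2|^2,$$
which has signature $(3,3)$. A subspace on which $\sigma$ is indefinite is spanned by null vectors, and this includes every subspace of dimension at least four.

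The space $\KK_X=\ker\Phi_X$ has dimension at least three. Say that $X$ has \emph{type 1} if $\sigma$ is nonnegative and not identically zero on $\KK_X$, and \emph{type 2} if the same holds for $-\sigma$. In either case $\dim\KK_X=3$. If $X$ has neither type, then $\KK_X$ is spanned by null vectors, so $\Phi'_X$ vanishes on $\KK_X$ by~\eqref{ineq}.

Call $p$ \emph{exceptional} if the map $(\Phi_X,\Phi'_X):\g_p\ra X^\perp\oplus X^\perp$ has rank at least four for some $X\in T_pB$. This is an open condition.

\begin{lem}\label{L:ext}
At a point which is not exceptional, \eqref{ineq} holds for all $\xi\in\g$. If $X$ has type 1, then~\eqref{ineq} holds at $X$ for all $\xi\in\g_2$.
\end{lem}
\begin{proof}
At a point which is not exceptional, $\Phi'_X$ vanishes on $\KK_X$ for every $X$. Indeed, we have just seen this if $X$ has neither type, and otherwise $\Phi_X$ already has rank three. So both sides of~\eqref{ineq} depend only on $\xi$ modulo $\KK_X$. If $\xi\notin\KK_X$, then $\KK_X+\R\xi$ is spanned by null vectors, so $\xi$ is congruent to a null vector. This proves the first claim.

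For the second, choose $\kappa\in\KK_X$ with $\sigma(\kappa)>0$. For nonzero $\xi\in\g_2$, the vector $\xi+s\kappa$ is null for one negative and one positive value of $s$. For $\xi+s\kappa$, the left side of~\eqref{ineq} is convex in $s$ and the right side is constant. So the inequality holds at $s=0$.
\end{proof}

\begin{lem}\label{L:dom}
After possibly interchanging $\g_1$ and $\g_2$, the following holds at every exceptional point: the directions of type 1 are dense, and
\begin{equation}\label{dom}
|\Omega_1(X,Y)|\leq|\Omega_2(X,Y)|\quad\text{for all }X,Y.
\end{equation}
\end{lem}
\begin{proof}
Put $S(X,Y)=\sigma(\Omega(X,Y))$. If $X$ has type 1, then $\KK_X$ is the graph of a map $C:\g_1\ra\g_2$ of norm at most one which is not an isometry. The image of $\Omega(X,\cdot)$ is $\KK_X^\perp$, which is the graph of $-C^T$. So $S(X,\cdot)$ is nonpositive and not identically zero, and $\Omega_2(X,\cdot)$ has rank three. For type 2 the sign is reversed.

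Let $p$ be exceptional. The set $\mathcal{D}$ of directions at $p$ for which $(\Phi_X,\Phi'_X)$ has rank at least four is open and dense, since the minors are polynomials in $X$. Every $X\in\mathcal{D}$ has a type, and each type is an open condition within $\mathcal{D}$. If both occurred, the symmetric polynomial $S$ would vanish on a product of two open sets, hence identically, which is impossible. So we may assume that all of $\mathcal{D}$ has type 1. By continuity $S\leq0$ at $p$, which is~\eqref{dom}.

It remains to compare different points. A direction has a type exactly when the null vectors of $\KK_X$ form a linear subspace of dimension at most two. By Lemma~\ref{L:prop}, this property is preserved along geodesics. Along such a geodesic $\KK_X$ has constant dimension and varies continuously, so the type is constant. Following geodesics from $p$ in the directions of $\mathcal{D}$, we find directions of type 1 at a dense set of points. The exceptional points at which $S$ takes a positive value form an open set. On it $S\geq0$ by the previous paragraph, so it has no directions of type 1. Hence it is empty.
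\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
An $\R^3$-bundle over $S^4$ with abelian holonomy is trivial, and $p_1(\Lambda^\pm S^4)=\pm4$. If there are no exceptional points, then $\g_1$ and $\g_2$ are admissible by Lemma~\ref{L:ext}, so $|k|,|l|\leq1$ by Proposition~\ref{P:iso}.

Suppose that there is an exceptional point, and order the factors as in Lemma~\ref{L:dom}. By Lemma~\ref{L:ext} and continuity, $\g_2$ is admissible. Its holonomy group is $\SO(3)$, because $\Omega_2(X,\cdot)$ has rank three for $X$ of type 1. So $|l|=1$ by Proposition~\ref{P:iso}. This proves the first statement.

Suppose in addition that the metric is analytic. Then the exceptional points are dense, and~\eqref{dom} holds everywhere. Let $q$ and $\tilde q$ be the quadratic forms of Section~\ref{S:three} for $\g_2$ and $\g_1$. We claim that $q$ is semidefinite everywhere.

If not, then by Lemma~\ref{L:B0} there is an open set on which $q$ is indefinite and nondegenerate. There the kernel of $\Omega_2:\Lambda^2TB\ra\g_2$ is indefinite for the wedge product, so it is spanned by decomposable bivectors. By~\eqref{dom}, $\Omega_1=T\Omega_2$ for a smooth bundle map $T:\g_2\ra\g_1$. Fix a point of this open set and $\eta\in\g_1$ at that point. Then $\eta-T^*\eta\in\KK_X$ for all $X$, and
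$$\Phi'_X(\eta-T^*\eta)=\Phi_X\zeta(X),\qquad\text{where }\zeta(X)=(\nabla_XT)^*\eta\in\g_2.$$
Any two independent $q$-null vectors $\xi,\xi'\in\g_2$ have $q(\xi,\xi')\neq0$, so $N_\xi$ and $N_{\xi'}$ are complementary. If $X\in N_\xi$ is a unit vector, it follows that $\KK_X\cap\g_2=\R\xi$. Also $\dim\KK_X\geq4$, so $\Phi'_X$ vanishes on $\KK_X$. Hence $\zeta(N_\xi)\subset\R\xi$. Now take three independent $q$-null vectors $\xi,\xi',\xi''$. Since $\zeta$ is linear,
$$\zeta(N_\xi)\subset\R\xi\cap(\R\xi'+\R\xi'')=0.$$
Likewise $\zeta(N_{\xi'})=0$, so $\zeta=0$. Thus for every $X$, the map $(\Phi_X,\Phi'_X)$ vanishes on the $3$-dimensional space of vectors $\eta-T^*\eta$. So no point of our open set is exceptional, which contradicts density and proves the claim.

By Lemma~\ref{L:semi}, we may orient $B$ so that $q\geq0$. We finish by comparing Pontryagin forms, in the spirit of~\cite{DR}. Let $h$ be any inner product on $T_pB$ with the given volume form. Summing the square of~\eqref{dom} over pairs from an $h$-orthonormal basis gives
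\begin{equation}\label{pont}
|\tr\tilde q|\leq|\Omega_1|_h^2\leq|\Omega_2|_h^2=\tr q+2|\Omega_2^-|_h^2,
\end{equation}
where $\Omega_2^-$ is the $h$-anti-self-dual part. Since $q\geq0$, the forms $F_\xi$ with $\xi\in\g_2$ are spanned by $\alpha_i+r_i\beta_i$, $i=1,2,3$, where $0\leq r_i\leq1$ and $\{\alpha_i\}$, $\{\beta_i\}$ are orthonormal bases of $\Lambda^+_pB$, $\Lambda^-_pB$. The group $\mathrm{SL}(4,\R)$ acts on $2$-forms as the identity component of $\SO(3,3)$, so a change of $h$ realizes arbitrary hyperbolic rotations of the three planes $\R\alpha_i+\R\beta_i$. These make $\alpha_i+r_i\beta_i$ self-dual if $r_i<1$, and arbitrarily short if $r_i=1$. So the last term of~\eqref{pont} can be made arbitrarily small, and $|\tr\tilde q|\leq\tr q$.

Up to a common constant, $\tr\tilde q$ and $\tr q$ are the Pontryagin forms of $\g_1$ and $\g_2$. Integrating, $|k|\leq|l|=1$. Conversely, if $|k|,|l|\leq1$, then $E_{k,l}$ is associated to a homomorphism $\Spin(4)\ra S^3\times S^3$ each of whose components is trivial or a projection, and Example~\ref{E} provides an analytic metric.
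\end{proof}

\end{document}
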